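\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage[margin=30mm]{geometry}
\titleformat{\section}{\centering\Large\bfseries}{\thesection.}{0.5em}{}

\newtheorem*{bigtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf On generating finite simple groups by two given subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $A$ and $B$ be nontrivial finite groups, at least one of order greater than 2. We give a short constructive proof that the alternating groups of large degree and the finite simple classical groups of large rank are generated by a copy of $A$ and a copy of $B$. This settles, by elementary means, a conjecture of Tamburini and Wilson whose first proof was completed by King. A single construction covers all $A$ and $B$, all families of groups and all finite fields, and gives an explicit bound on the rank.

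\section{Introduction}

A group is an image of the free product $A \ast B$ exactly when it is generated by an image of $A$ and an image of $B$. If both factors have order 2, only dihedral groups and their quotients occur. For all other pairs of nontrivial finite groups, Tamburini and Wilson \cite{TaWi2} conjectured that a finite simple group occurs as soon as its rank is large enough.

The conjecture was proved in stages. Tamburini and Wilson dealt with the alternating groups in \cite{TaWi1}, and in \cite{TaWi2} with $PSL_n(q)$ for $|A||B| \ge 12$ and $n \ge 4|A||B|+12$. Liebeck and Shalev treated the classical groups, first for $C_2 \ast C_3$ \cite{LiSh1}, then for factors of prime order \cite{LiSh2}, and then whenever $A$ or $B$ is not a 2-group \cite{LiSh3}. The remaining case of two 2-groups is due to King \cite{Ki}. The arguments of Liebeck, Shalev and King are probabilistic. They count elements or subgroups of small order in every maximal subgroup, and so depend on Aschbacher's theorem and on the classification of finite simple groups.

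In this paper we prove the whole theorem directly, using none of these results.

\begin{bigtheorem}
Let $A$ and $B$ be finite groups with $|A| \ge 2$ and $|B| \ge 3$, and put $N=12|A|^6|B|^4$. If $G$ is an alternating group of degree greater than $N$, or a finite simple classical group of rank greater than $N$, then $G$ is generated by a subgroup isomorphic to $A$ and a subgroup isomorphic to $B$. In particular, $G$ is an image of $A \ast B$.
\end{bigtheorem}

Beyond the basic geometry and the simplicity of the classical groups, we use only that they are generated by their root subgroups, and Steinberg's theorem \cite{St} that they are 2-generated. Unlike the probabilistic arguments, ours says nothing about randomly chosen copies of $A$ and $B$; and for $PSL_n(q)$ the bound in \cite{TaWi2} is much better where it applies.

The idea is as follows. We let $A$ and $B$ permute summands of the natural module, in such a way that they generate a group of bounded exponent. We then conjugate $A$ by an element $\tau$ which acts on a single summand and has order prime to this exponent. A power of a commutator recovers a generator of $\langle\tau\rangle$, and from it we obtain a classical subgroup whose conjugates generate $G$.

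Several ingredients have a long history. Generators close to permutation matrices are used in the constructive work \cite{TaWi2, TaWiGa, LuTaWi}, and embeddings built from regular representations in \cite{LiSh3, Ki}. Isolating a cycle of prime length by taking a power is familiar from the coset diagram method of Higman and Conder \cite{Co}, and isolating one coordinate of a wreath product by taking commutators goes back to B.~H.~Neumann and H.~Neumann \cite{NeNe}.

The paper is arranged as follows. Section 2 sets up a common language for alternating and classical groups. In Section 3 we state two generation results, Theorems \ref{thm1} and \ref{thm2}, and derive the main theorem from them. They are proved in Sections 4 and 5 respectively.

\section{Notation and preliminary results}

\subsection{Notation}

Maps act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. We fix one of the following types of \emph{space}, each with a notion of isometry, a sum $\perp$ and a basic space $P$.

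\begin{itemize}
\item Finite sets. Isometries are bijections, $\perp$ is disjoint union, and $P$ is a point.
\item Finite vector spaces over $\mathbb{F}_q$. Isometries are linear isomorphisms, $\perp$ is direct sum, and $P$ has dimension 1.
\item Non-degenerate symplectic, unitary or quadratic spaces of finite dimension over a fixed finite field. Here $\perp$ is orthogonal sum and $P$ is a hyperbolic plane. A quadratic form is called non-degenerate if its polar form is.
\end{itemize}

Write $U^m$ for the sum of $m$ copies of $U$. A space is \emph{split} if it is isometric to some $P^m$, and \emph{large} if it has a summand isometric to $P^5$. Every space has a decomposition
\begin{equation} \label{witt}
V=V_0 \perp P_1 \perp \dots \perp P_m, \qquad P_i \cong P,
\end{equation}
where $V_0$ is anisotropic of dimension at most 2 in the unitary and quadratic types, and is absent otherwise. The sum of $V_0$ and a copy of $V_0$ with the form negated is split, so $V_0$ is isometric to a summand of $P^2$.

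Let $I(V)$ be the isometry group of $V$, and $\Omega(V)$ its derived subgroup. Given $V=U \perp U'$, we regard $I(U)$ as a subgroup of $I(V)$ acting trivially on $U'$, and say that its elements are \emph{supported} on $U$. Then $\Omega(U) \le \Omega(V)$. In the linear type the complement $U'$ is not determined by $U$; it will always be the sum of the other terms of the decomposition in use.

\subsection{Generation of classical groups}

The first lemma lists the group-theoretic results that we quote.

\begin{lemma} \label{standard}
Let $V$ be a large space.
\begin{enumerate}[label=(\roman*)]
\item According to the type, $\Omega(V)$ is $\operatorname{Alt}(n)$, $SL_n(q)$, $Sp_n(q)$, $SU_n(q)$ or $\Omega^\epsilon_n(q)$. It is quasisimple, and its centre is trivial in the first case and consists of scalars in the others.
\item $\Omega(V)$ is generated by two elements.
\item For any decomposition (\ref{witt}), $\Omega(V)$ is generated by the subgroups $\Omega(V_0 \perp P_{i_1} \perp \dots \perp P_{i_5})$ with $i_1<\dots<i_5$.
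\end{enumerate}
\end{lemma}

\begin{proof}
For alternating groups these statements are well known, (iii) being generation by 3-cycles. For classical groups, (i) is in \cite[Chapter~2]{KlLi}. The simple quotient is 2-generated by \cite{St}, and any lifts of its generators generate the quasisimple group; this gives (ii). Finally, $\Omega(V)$ is generated by its root subgroups relative to (\ref{witt}), whose matrices are described in \cite[\S\S~11.3, 14.5]{Ca}. Each of these is supported on some $V_0 \perp P_i \perp P_j$, and is also a root subgroup of any group in (iii) whose indices include $i$ and $j$.
\end{proof}

Since $\Omega_{2m+1}(q) \cong Sp_{2m}(q)$ for $q$ even, every group $G$ in the main theorem has the form $\Omega(V)/Z(\Omega(V))$ for a large space $V$.

\subsection{Block permutations}

Suppose $V$ is written as a sum of \emph{blocks}, each identified with some model space (trivial terms are omitted). A permutation of the blocks which sends each block to one with the same model defines, through these identifications, an isometry of $V$. We call it a \emph{block permutation}. The block permutations form a direct product of symmetric groups. An even permutation of the copies of one model is a product of commutators of block permutations, and so lies in $\Omega(V)$.

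By a \emph{block action} of a group $A$ on $R \perp M$ we mean a homomorphism $\rho:A \to \Omega(R \perp M)$ for which there is a decomposition $M=E_1 \perp \dots \perp E_j$ such that $\rho(A)$ consists of block permutations of $R, E_1, \dots, E_j$.

The next lemma lets us glue classical subgroups along a common summand.

\begin{lemma} \label{glue}
Let $V=U_1 \perp U_2 \perp U_3$, with $U_2$ large and $U_3$ split. Then $\Omega(U_1 \perp U_2)$ and $\Omega(U_2 \perp U_3)$ generate $\Omega(V)$.
\end{lemma}

\begin{proof}
Choose (\ref{witt}) so that $P_1 \perp \dots \perp P_5$ is a summand of $U_2$ and
\[
U_1 \perp U_2=V_0 \perp P_1 \perp \dots \perp P_j, \qquad U_3=P_{j+1} \perp \dots \perp P_m.
\]
The first subgroup contains the even permutations of $P_1, \dots, P_j$, and the second contains those of $P_1, \dots, P_5, P_{j+1}, \dots, P_m$. So the group they generate contains all even permutations of $P_1, \dots, P_m$. It also contains $\Omega(V_0 \perp P_1 \perp \dots \perp P_5)$, and hence, by conjugation, all the subgroups in Lemma \ref{standard}(iii).
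\end{proof}

\section{Two generation results and reduction of the proof}

From now on $A$ and $B$ are finite groups with $|A| \ge 2$ and $|B| \ge 3$. We fix an element $a \ne 1$ of $A$, and put
\[
e=(|A|^2|B|+1)!.
\]
Our first result, proved in Section 4, involves only $A$.

\begin{theorem} \label{thm1}
Let $k$ and $l$ be primes and $d$ an integer with $4|A|<k<l \le d$. Let $R$ be a large space isometric to a summand of $P^{d-5}$, and let $M=P^{(k+1)d}$. Then there are a block action $\rho$ of $A$ on $R \perp M$ and an element $\tau \in \Omega(M)$ of order $kl$ such that
\[
\langle \tau, \rho(a) \rangle=\Omega(R \perp M).
\]
\end{theorem}

The second, proved in Section 5, exchanges $\tau$ for a copy of $B$, at the cost of enlarging the space.

\begin{theorem} \label{thm2}
Let $R$ be a large space, and $M$ a sum of a positive even number of copies of $P$. Suppose that $\Omega(R \perp M)=\langle \tau, \rho(a) \rangle$, where $\rho$ is a block action of $A$ on $R \perp M$ and $\tau \in \Omega(M)$ has order prime to $e$. Let $V=R \perp M^{|A||B|}$. Then $\Omega(V)/Z(\Omega(V))$ is generated by a subgroup isomorphic to $A$ and a subgroup isomorphic to $B$.
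\end{theorem}

The main theorem now comes down to division with remainder. By Bertrand's postulate, choose primes $k$ and $l$ with
\[
|A|^2|B|+1<k<2(|A|^2|B|+1), \qquad k<l<2k.
\]
Then $k>4|A|$ and $kl$ is prime to $e$. Put $h=(k+1)|A||B|$, so that $h>l$.

Let $G=\Omega(V)/Z(\Omega(V))$ with $V=V_0 \perp P^m$ as in (\ref{witt}), and suppose that
\begin{equation} \label{bound}
m \ge h(h+11)+5.
\end{equation}
Write $m=hd+j$ with $5 \le j \le h+4$. Then $d \ge h+11$, so $d>l$ and $d-5 \ge j+2$. The space $R=V_0 \perp P^j$ is large, and is isometric to a summand of $P^{j+2}$, hence of $P^{d-5}$. With $M=P^{(k+1)d}$ we have $V \cong R \perp M^{|A||B|}$, and $k+1$ is even. Thus Theorem \ref{thm1} supplies the hypotheses of Theorem \ref{thm2}, and $G$ is generated by copies of $A$ and $B$.

It remains to check (\ref{bound}). Let $X=|A|^3|B|^2$, so that $X \ge 72$ and $N=12X^2$. Then $h \le 2X+2|A||B| \le 13X/6$ and $h+11 \le 14X/6$, whence $h(h+11)+5 \le 6X^2-1$. If the degree or rank of $G$ exceeds $N$, then so does the cardinality or dimension $n$ of $V$, and $m \ge (n-2)/2>6X^2-1$, as required.

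\section{Generation by two elements: proof of Theorem \ref{thm1}}

\subsection{The generators}

Let $Y=P^d$, and write $M=Y_0 \perp Y_1 \perp \dots \perp Y_k$ as a sum of copies of $Y$. For a summand or an isometry of $Y$, a subscript $i$ denotes its copy in or on $Y_i$. By hypothesis we may write
\[
Y=Q \perp R \perp C, \qquad Q \cong P^5, \quad R \perp C \cong P^{d-5}.
\]
Thus $W=R \perp M$ is the sum of the blocks $R$ and $Q_i, R_i, C_i$ $(0 \le i \le k)$.

Let $A$ act on $\{0, \dots, k\}$ with four regular orbits, fixing all other points. Number the points so that $0,2,4,6$ lie in different regular orbits and are sent by $a$ to $1,3,5,7$ respectively. For $g \in A$ let $\pi(g)$ be the corresponding permutation of the $Y_i$. It is even, so $\pi(g) \in \Omega(W)$. Let $\sigma$ be the transposition of the blocks $R$ and $R_6$, and define
\[
\rho(g)=\pi(g)^\sigma.
\]
As $\Omega(W)$ is normal in $I(W)$, this is a block action of $A$ on $R \perp M$. The block permutation $r=\rho(a)$ maps
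\begin{equation} \label{raction}
Y_0 \to Y_1, \qquad Y_2 \to Y_3, \qquad Y_4 \to Y_5, \qquad R \perp Q_6 \to R_7 \perp Q_7.
\end{equation}

By Lemma \ref{standard}(ii) we can write $\Omega(Y)=\langle \alpha, \beta \rangle$. Let $\gamma \in \Omega(Y)$ be an $l$-cycle on the copies of $P$ in $Y=P^d$, and let $\kappa \in \Omega(M)$ be the $k$-cycle $(Y_1 \ Y_2 \ \dots \ Y_k)$. Define
\[
\theta=\kappa^{\alpha_3\beta_5}, \qquad \tau=\gamma_0\theta.
\]
The elements $\gamma_0$ and $\theta$ of $\Omega(M)$ commute and have orders $l$ and $k$. So $\tau$ has order $kl$, and both of them lie in the subgroup $K=\langle \tau, r \rangle$ of $\Omega(W)$. Note that $\theta$ acts trivially on $R$ and permutes $Y_1, \dots, Y_k$ transitively.

\subsection{The group they generate}

\begin{lemma} \label{oneblock}
$K$ contains $\Omega(Y_i)$ for $0 \le i \le k$.
\end{lemma}

\begin{proof}
Let $L_i=\{ y \in \Omega(Y): y_i \in K \}$. Conjugation by $r$ gives
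\[
L_1=L_0, \qquad L_3=L_2, \qquad L_5=L_4,
\]
and conjugation by $\theta$ gives
\[
L_2=L_1, \qquad L_3=L_2^\alpha, \qquad L_4=L_3^{\alpha^{-1}}, \qquad L_5=L_4^\beta.
\]
Hence $L_0=L_1=\dots=L_5$, and this subgroup is normalized by $\alpha$ and $\beta$. It is therefore normal in the quasisimple group $\Omega(Y)$. As it contains the non-central element $\gamma$, it equals $\Omega(Y)$. Conjugation by powers of $\theta$ gives the remaining values of $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{oneblock} and (\ref{raction}), $K$ contains $\Omega(Y_6)$ and $\Omega(R_7 \perp Q_7)^{r^{-1}}=\Omega(R \perp Q_6)$. Gluing these along $Q_6$ by Lemma \ref{glue}, with $U_1=R$ and $U_3=R_6 \perp C_6$, we get $\Omega(R \perp Y_6) \le K$. Conjugating by powers of $\theta$, we get $\Omega(R \perp Y_i) \le K$ for $1 \le i \le k$. Repeated gluing along $R$ now gives
\[
\Omega(R \perp Y_1 \perp \dots \perp Y_k) \le K.
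\]
In particular $K$ contains $\Omega(Y_1 \perp Y_3)^{r^{-1}}=\Omega(Y_0 \perp Y_2)$. A last gluing, along $Y_2$, shows that $K=\Omega(W)$.
\end{proof}

\section{Generation by two subgroups: proof of Theorem \ref{thm2}}

\subsection{The embeddings}

Index the copies of $M$ in $V$ by $A \times B$, so that $V$ is the sum of $R$ and spaces $M_{u,v}$ $(u \in A,\ v \in B)$. Let $V_v$ be the sum of the $M_{u,v}$ over $u \in A$, and let $\tau_{u,v}$ be the copy of $\tau$ supported on $M_{u,v}$. By the parity assumption on $M$, every block permutation of the $M_{u,v}$ is an even permutation of copies of $P$, and so lies in $\Omega(V)$.

We identify $b \in B$ with the block permutation which fixes $R$ and sends each $M_{u,v}$ to $M_{u,vb}$. For $g \in A$ and $v \in B$, let $\lambda_v(g)$ be the block permutation supported on $V_v$ which sends $M_{u,v}$ to $M_{ug,v}$. Then
\[
\lambda_v(g)^b=\lambda_{vb}(g), \qquad \tau_{u,v}^{\,b}=\tau_{u,vb}.
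\]

Since $|B| \ge 3$, we can choose distinct elements $1,c,f$ of $B$. Identify $R \perp M$ with the summand $W=R \perp M_{a,f}$ of $V$, so that $\rho(A) \le \Omega(W)$. Put $t=\tau_{1,c}$, and for $g \in A$ define
\begin{align*}
\phi_0(g) &= \lambda_1(g)\,\lambda_c(g)\,\rho(g), \\
\phi(g) = \phi_0(g)^t &= \lambda_1(g)\,\lambda_c(g)^t\,\rho(g).
\end{align*}
In each line the three factors are supported on $V_1$, $V_c$ and $W$ respectively. So $\phi_0$ and $\phi$ are homomorphisms $A \to \Omega(V)$. We shall show that $H=\langle \phi(A), B \rangle$ is the whole of $\Omega(V)$.

\begin{lemma} \label{exponent}
The group $\langle \phi_0(A), B \rangle$ has exponent dividing $e$.
\end{lemma}

\begin{proof}
Let $R, E_1, \dots, E_j$ be the blocks permuted by $\rho(A)$. Then $V$ is the sum of $R$ and the copies of the $E_i$ in the spaces $M_{u,v}$, and $\langle \phi_0(A), B \rangle$ consists of block permutations for this decomposition. Given a $\rho(A)$-orbit $O$ on $\{R, E_1, \dots, E_j\}$, take all copies of those $E_i$ which lie in $O$, together with $R$ if $R \in O$. This set of blocks is invariant under $B$, $\rho(A)$ and every $\lambda_v(A)$, and it has at most $|A| \cdot |A||B|+1$ members. Every block lies in such a set, so every cycle of every element of $\langle \phi_0(A), B \rangle$ has length dividing $e$.
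\end{proof}

\subsection{A classical subgroup of $H$}

Let $x_0=\phi_0(a)$, $x=\phi(a)=x_0^t$ and $w=[x,c]=x^{-1}x^c \in H$. Put
\[
T=\begin{cases} V_c & \text{if } c^2 \ne 1, \\ V_c \perp V_1 & \text{if } c^2=1. \end{cases}
\]

\begin{lemma} \label{power}
The element $w^e$ is supported on $T$. It preserves $V_c$ and $V_1$, and acts on $V_c$ as $\tau_{1,c}^{-e}\,\tau_{a,c}^{\,e}$.
\end{lemma}

\begin{proof}
Let $T'$ be the sum of $R$ and the $V_v$ which do not occur in $T$. The element $x_0$ preserves $V_1$, $V_c$ and the sum of the remaining terms, so $x_0^c$ preserves $V_c$, $V_{c^2}$ and the sum of the remaining terms. Hence $x_0$, $x_0^c$, $t$ and $t^c$ all preserve $T'$ and each $V_v$ occurring in $T$. The same is then true of $x=x_0^t$, of $x^c=(x_0^c)^{t^c}$ and of $w$.

On $V_c$, the element $x$ acts as $\lambda_c(a)^t$, and $x^c$ acts as $\lambda_1(a)^c=\lambda_c(a)$. So $w$ acts there as
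\[
t^{-1}\,t^{\lambda_c(a)}=\tau_{1,c}^{-1}\,\tau_{a,c},
\]
and the two factors commute because $a \ne 1$.

Now restrict to $T'$, where $t$ is trivial. We claim that here $t^c=\tau_{1,c^2}$ commutes with $x_0$. If $c^2=1$, then $t^c$ is trivial on $T'$. If $c^2 \ne 1$, then $c^2 \notin \{1,c\}$ and $(1,c^2) \ne (a,f)$, so $M_{1,c^2}$ is not a term of the summand $V_1 \perp V_c \perp W$ on which $x_0$ is supported. This proves the claim. Therefore, on $T'$,
\[
w=x_0^{-1}(x_0^c)^{t^c}=[x_0,c]^{t^c},
\]
and $w^e$ is trivial on $T'$ by Lemma \ref{exponent}.
\end{proof}

\begin{lemma} \label{subgroup}
$H$ contains $\Omega(W)$.
\end{lemma}

\begin{proof}
Let $z=(w^e)^{c^{-1}f} \in H$. By Lemma \ref{power} we have $z=\tau_{a,f}^{\,e}\,z'$, where $z'$ is supported on $M_{1,f}$ if $c^2 \ne 1$, and on $M_{1,f} \perp V_{cf}$ if $c^2=1$. In the second case $\{1,c\}$ is a subgroup not containing $f$, so $cf \notin \{1,c,f\}$. Also $x=\rho(a)\,x'$, where $x'$ is supported on $V_1 \perp V_c$.

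No two of $W$ and the summands supporting $z'$ and $x'$ have a term in common. So $\langle z,x \rangle$ lies in the direct product $\Omega(W) \times \langle z' \rangle \times \langle x' \rangle$. Its projection to the first factor is $\langle \tau_{a,f}^{\,e}, \rho(a) \rangle$, which equals $\Omega(W)$ because the order of $\tau$ is prime to $e$. The other two factors are abelian, so the derived subgroup of $\langle z,x \rangle$ is $\Omega(W)'=\Omega(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{subgroup}, $H$ contains $\rho(A)$, and hence contains
\[
\psi(g)=\phi(g)\rho(g)^{-1}=\lambda_1(g)\,\lambda_c(g)^t \qquad (g \in A).
\]
For $u \in A$ and $v \in B$, the element $f^{-1}\psi(a^{-1}u)\,v$ of $H$ acts trivially on $R$, permutes the copies of $M$, and sends $M_{a,f}$ to $M_{u,v}$. Conjugating $\Omega(W)$ by it, we find that $H$ contains $\Omega(R \perp M_{u,v})$. As $R$ is large and $M$ is split, repeated use of Lemma \ref{glue} gives $H=\Omega(V)$.

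Finally, for $1 \ne g \in A$ and $1 \ne b \in B$, both $\phi(g)$ and $b$ move the summand $M_{1,1}$, so neither is central. The images of $\phi(A)$ and $B$ in $\Omega(V)/Z(\Omega(V))$ are therefore isomorphic to $A$ and $B$, and they generate it.
\end{proof}

By \S~3, the main theorem is proved.

\end{document}
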